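\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\CCC}{\mathcal C}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Euler-Kronecker constants and involutions]{Euler-Kronecker constants of modular forms:\\ a short proof via involutions}
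\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ consist of the $n$ for which the $n$th coefficient of a Hecke eigenform is nonzero modulo a given prime. Charlton, Medvedovsky and Moree showed that $\sum_{n\in S}n^{-s}$ is a product of rational powers of Dedekind $\zeta$-functions, up to a factor that is holomorphic, nonzero and bounded slightly beyond $\Re(s)=1$. We give a one-page proof, which also supplies the fields and the exponents: they are read off from the involutions in the projective Galois image. The same argument recovers the exact formulas behind their three computations of Euler-Kronecker constants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We call a set $S$ of positive integers \emph{multiplicative} if its indicator function $i_S$ is multiplicative. Its \emph{generating series} then factors, for $\Re(s)>1$, as
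\[
F(s):=\sum_{n\in S}\frac1{n^s}=\prod_pF_p,\qquad F_p:=\sum_{k\ge0}\frac{i_S(p^k)}{p^{ks}},
\]
where $p$ always denotes a prime. Given a finite Galois extension $L/\QQ$, we say that $S$ is \emph{$L$-frobenian} if, with finitely many exceptions, $i_S(p)$ depends only on the class of $\Frob_p$ in $\Gal(L/\QQ)$. For such sets the behavior of $F$ near $s=1$ governs the number $S(x)$ of elements of $S$ up to $x$.

\begin{Thm*}[Serre {\cite[Th\'eor\`eme 2.8]{SerreDiv}}]
Let $S$ be multiplicative and frobenian, and suppose that the primes in $S$ have density $\delta$ with $0<\delta<1$. There are constants $c_1,c_2,\dots$ such that, for every $j\ge1$,
\begin{equation}\label{expansion}
S(x)=\frac{C_S\,x}{\log^{1-\delta}x}\Big(1+\frac{c_1}{\log x}+\dots+\frac{c_j}{\log^jx}+O_j\Big(\frac1{\log^{j+1}x}\Big)\Big).
\end{equation}
Here $c_1=(1-\gamma_S)(1-\delta)$, and
\[
C_S=\frac1{\Gamma(\delta)}\lim_{s\to1^+}(s-1)^\delta F(s),\qquad
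\gamma_S=\lim_{s\to1^+}\Big(\frac{F'}{F}(s)+\frac\delta{s-1}\Big).
\]
\end{Thm*}

The number $\gamma_S$ is the \emph{Euler-Kronecker constant} of $S$. Our sets come from a normalized eigenform $f=\sum a_nq^n$ of any weight and level, and a prime $\lambda$ of its coefficient field, lying above $\ell$:
\[
S=S_{f,\lambda}:=\{n\ge1:a_n\not\equiv0\bmod\lambda\}.
\]
Their study goes back to Ramanujan, who took $a_n=\tau(n)$. Moree \cite{Moree} computed $\gamma_S$ in Ramanujan's cases, and Ciolan, Languasco and Moree \cite{CLM} extended this to the other one-dimensional spaces of cusp forms of level one, leaving open a congruence modulo $59$. Charlton, Medvedovsky and Moree \cite{CMM} settled that case. Their main theoretical result \cite[Theorems 1.2 and 7.1]{CMM} says that Dedekind $\zeta$-functions always suffice to describe $F$. It is proved there by means of the Galois action on characters, a rationality criterion for class functions, a form of Artin's induction theorem, and a lemma on traces of matrix powers.

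We show that one can instead write the answer down. Let $L$ be the field cut out by the projective mod-$\lambda$ representation of $f$. Put $G=\Gal(L/\QQ)$ and $d=|G|$, and let $T$ be the set of elements of order $2$ in $G$. Put $\kappa=1$ if $\ell=2$, and $\kappa=0$ otherwise.

\begin{Thm}\label{intromain}
The generating series of $S_{f,\lambda}$ satisfies $F(s)=H(s)Z(s)$, where
\begin{equation}\label{Z}
Z(s):=\zeta(s)\,\zeta_L(s)^{(|T|-\kappa)/d}\prod_{t\in T}\zeta_{L^{\langle t\rangle}}(s)^{-2/d},
\end{equation}
and $H$ is holomorphic and nonzero on $\Re(s)>3/4$, with $H$ and $1/H$ bounded there.
\end{Thm}

This is part of Theorem~\ref{general}, which contains every assertion of \cite[Theorems 1.2 and 7.1]{CMM}. The proof rests on three observations:
\begin{itemize}
\item A nonscalar $2\times2$ matrix has trace zero precisely when it has order $2$ in $\PGL_2$.
\item An involution is what remains of a subgroup of order $2$ after deleting the identity.
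\item The indicator function of a subgroup, averaged over conjugation, corresponds to a rational power of the $\zeta$-function of its fixed field.
\end{itemize}

The method also handles the three examples of \cite[Theorem 1.1]{CMM} uniformly, without character tables. Write $f_E=\eta(z)^2\eta(11z)^2$, and $\Delta_{16}=\Delta E_4$ for the normalized cusp form of weight $16$ and level one.

\begin{Thm}\label{examples}
For the pairs $(f,\ell)$ below, $S(x)$ satisfies \eqref{expansion} and $F=HZ$, with $\delta$, $Z$ and $H$ as listed. The constants $C_S$ and $\gamma_S$ are given by \eqref{constants}.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$f$&$\ell$&$G$&$\delta$&$Z$&$H$\\ \hline\hline
$f_E$&$5$&$\ZZ/4\ZZ$&$3/4$&$\big(\zeta^4\,\zeta_L\,\zeta_{\QQ(\sqrt5)}^{-2}\big)^{1/4}$&\eqref{H5}\\ \hline
$f_E$&$2$&$\Sym_3$&$1/3$&$\big(\zeta_{\QQ(\sqrt{-11})}^3\,\zeta_L^{-1}\big)^{1/6}$&\eqref{H2}\\ \hline
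$\Delta_{16}$&$59$&$\Sym_4$&$5/8$&$\big(\zeta^7\,\zeta_{K_2}\,\zeta_{K_3}^{-5}\,\zeta_{K_4}^{-1}\,\zeta_{K_6}^3\big)^{1/8}$&\eqref{H59}\\ \hline
\end{tabular}
\end{center}
In the last row $K_j$ is the subfield of $L$ of degree $j$ defined in Section~\ref{sec59}.
\end{Thm}

The decimal expansions of $C_S$ and $\gamma_S$ in \cite[Theorem 1.1]{CMM} are machine evaluations of the resulting exact formulas, conditional on GRH for the last two values of $\gamma_S$. We rederive the exact formulas, but have not repeated the numerical work. In the last row we also eliminate the field of degree $24$ that enters the computation in \cite{CMM}.

The ingredients of our argument are classical. Detecting Frobenius classes by $\zeta$-functions of fixed fields goes back to Frobenius \cite{Frobenius}, and is the idea behind Artin's induction theorem \cite[\S13.1]{SerreRep}. Lee \cite{Lee} recently used induction from cyclic subgroups to factor Euler products over primes of a given cycle type. The link between traces and projective orders is familiar from Swinnerton-Dyer \cite{SD}. Relations that come from covering a group by subgroups appear in Kani and Rosen \cite{KR}. Our bound for $F_p$ is a form of the known zero-free disk for power series with coefficients $0$ and $1$, cf.\ Odlyzko and Poonen \cite{OP}. Finally, the comparison of Euler factors to first order is standard and is also the starting point of \cite{CMM}. Our contribution is the explicit identity \eqref{key}, which replaces the existence argument given there.

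After the preliminaries of Section~\ref{secprelim}, we prove the general theorem in Section~\ref{secgeneral}. The remaining sections are needed only for Theorem~\ref{examples}.

\section{Preliminaries}\label{secprelim}

\subsection{Artin $L$-series and Dedekind $\zeta$-functions}
Let $L/\QQ$ be a finite Galois extension with group $G$. For each $p$, choose a prime of $L$ above $p$, with inertia group $I_p$ and a Frobenius element $\sigma_p$. For a class function $\varphi$ on $G$ and $\Re(s)>1$, Artin's definition reads
\begin{equation}\label{artin}
\log L(\varphi,s)=\sum_p\sum_{k\ge1}\frac{\varphi[p^k]}{k\,p^{ks}},\qquad
\varphi[p^k]:=\frac1{|I_p|}\sum_{\tau\in I_p}\varphi(\sigma_p^k\tau).
\end{equation}
This is linear in $\varphi$, and for a character $\varphi$ it gives the usual Artin $L$-series. All powers of $L$-series are formed with this logarithm.

For a subset $U\subseteq G$, write $\one_U$ for its indicator function; $\one_e$ is that of the identity $e$. For a subgroup $C$, the permutation character of $G$ on $G/C$ is
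\begin{equation}\label{perm}
\pi_C(g)=\#\{yC:gyC=yC\}=\frac1{|C|}\sum_{y\in G}\one_C(y^{-1}gy).
\end{equation}
The one property of Artin $L$-series we need is \cite[Chapter VII, (10.4)]{Neukirch}
\begin{equation}\label{dedekind}
L(\pi_C,s)=\zeta_{L^C}(s).
\end{equation}

For a number field $K$, let $\alpha_K$ be the residue of $\zeta_K$ at $s=1$, and let $\gamma_K$ be the constant term of $\zeta_K'/\zeta_K$ there.

\subsection{The Galois representation}
Let $f$ have weight $w$, level $N$ and character $\varepsilon$. Its coefficients are multiplicative and satisfy
\begin{equation}\label{hecke}
a_{p^{k+1}}=a_pa_{p^k}-\varepsilon(p)p^{w-1}a_{p^{k-1}}\qquad(k\ge1),
\end{equation}
where $\varepsilon(p)=0$ for $p\mid N$. Let $\FF$ be the residue field of $\lambda$. By Deligne and Serre \cite[Th\'eor\`eme 6.7]{DS}, there is a continuous semisimple representation $\rho:\Gal(\overline\QQ/\QQ)\to\GL_2(\FF)$, unramified outside $N\ell$, such that in $\FF$
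\[
\tr\rho(\Frob_p)=a_p,\qquad\det\rho(\Frob_p)=\varepsilon(p)p^{w-1}\qquad(p\nmid N\ell).
\]
(For an Eisenstein series, $\rho$ is a sum of two characters.) From now on $L$ is the fixed field of the kernel of the induced map to $\PGL_2(\FF)$, so that $G\subseteq\PGL_2(\FF)$.

\section{General theorem}\label{secgeneral}

We keep the notation $d$, $T$, $\kappa$ and $Z$ of the introduction.

\begin{Thm}\label{general}
The set $S=S_{f,\lambda}$ is $L$-frobenian. We have $F=HZ$, with $H$ holomorphic and nonzero on $\Re(s)>3/4$, and with $H$ and $1/H$ bounded there. In addition, the following hold.
\begin{enumerate}
\item We have $Z(s)=\prod_\chi L(\chi,s)^{q_\chi}$, where $\chi$ runs over the irreducible characters of $G$ and every $q_\chi$ is rational.
\item We have $Z(s)=\prod_i\zeta_{L_i}(s)^{r_i}$, with rational $r_i$ and pairwise nonconjugate subfields $L_i$ of $L$ for which $\Gal(L/L_i)$ is cyclic.
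\end{enumerate}
\end{Thm}

\begin{proof}
\emph{The primes in $S$.} Every $A\in\GL_2(\FF)$ satisfies $(\tr A)A=A^2+(\det A)\Id$. Hence a nonscalar $A$ has trace zero if and only if $A^2$ is scalar. A scalar $A$ has trace zero if and only if $\ell=2$. For $p\nmid N\ell$ we therefore have $i_S(p)=\psi(\Frob_p)$, where $\psi$ is the $\{0,1\}$-valued class function
\begin{equation}\label{key}
\psi:=\one_G-\one_T-\kappa\one_e=\one_G+(|T|-\kappa)\one_e-\sum_{t\in T}\one_{\langle t\rangle}.
\end{equation}
In particular, $S$ is $L$-frobenian.

\smallskip
\emph{The $\zeta$-functions.} Averaging over conjugation leaves $\psi$ unchanged, and by \eqref{perm} it turns $\one_C$ into $\pi_C/[G:C]$. Together with \eqref{dedekind}, this shows that
\begin{equation}\label{average}
\psi=\sum_Cn_C\one_C\ \Longrightarrow\ \psi=\sum_C\frac{n_C}{[G:C]}\pi_C\ \Longrightarrow\ L(\psi,s)=\prod_C\zeta_{L^C}(s)^{n_C/[G:C]}.
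\end{equation}
Applying this to \eqref{key} gives $L(\psi,s)=Z(s)$. It also gives (i), since each $\pi_C$ is a sum of irreducible characters.

For (ii), observe that the only subgroup in \eqref{key} that may fail to be cyclic is $G$. The function
\[
\prod_{g\in G}\big(\one_G-\one_{\langle g\rangle}\big)
\]
is identically zero, as the factor indexed by $g$ vanishes at $g$. Expand it, using $\one_C\one_{C'}=\one_{C\cap C'}$. This writes $\one_G$ as an integer combination of indicator functions of cyclic subgroups. Substitute into \eqref{key}, apply \eqref{average}, and collect conjugate fields, which have the same $\zeta$-function. This proves (ii).

\smallskip
\emph{The factor $H$.} Let $\Re(s)>3/4$ and $X=p^{-s}$, so that $|X|<2^{-3/4}<3/5$. Whether $i_S(p)$ is $0$ or $1$, we have
\[
(1-X)^{i_S(p)}F_p=1+\sum_{k\ge2}b_kX^k\qquad\text{with }b_k\in\{-1,0,1\}.
\]
The last sum has absolute value at most $\frac52|X|^2\le\frac9{10}$. So $F_p$ has a holomorphic logarithm, equal to $i_S(p)X+O(|X|^2)$. Since $0\le\psi\le1$, the Euler factor $Z_p$ of $L(\psi,s)$ in \eqref{artin} has logarithm $\psi[p]X+O(|X|^2)$. The implied constants are absolute, and $i_S(p)=\psi[p]$ for $p\nmid N\ell$. As $\sum_pp^{-3/2}<\infty$, the series
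\[
h(s):=\sum_p(\log F_p-\log Z_p)
\]
converges uniformly on $\Re(s)>3/4$ to a bounded holomorphic function. Take $H=\exp h$.
\end{proof}

The exponents in (i) are explicit as well. Taking the inner product of $\psi$ with $\chi$ gives
\[
q_\chi=\langle\one_G,\chi\rangle-\frac1d\Big(\kappa\chi(e)+\sum_{t\in T}\chi(t)\Big).
\]

\begin{Cor}\label{cor}
The primes in $S$ have density $\delta=1-(|T|+\kappa)/d$. If $\delta>0$ and $Z=\prod_i\zeta_{M_i}^{r_i}$ for number fields $M_i$, then
\begin{equation}\label{constants}
C_S=\frac{H(1)}{\Gamma(\delta)}\prod_i\alpha_{M_i}^{r_i},\qquad
\gamma_S=\frac{H'}{H}(1)+\sum_ir_i\gamma_{M_i}.
\end{equation}
\end{Cor}

\begin{proof}
By Chebotarev's theorem the density is the mean of $\psi$, which is $\delta$. The exponents in \eqref{Z} sum to $\delta$, so letting $s\to1^+$ shows that $\sum_ir_i=\delta$. Now evaluate
\[
(s-1)^\delta F(s)=H(s)\prod_i\big((s-1)\zeta_{M_i}(s)\big)^{r_i}
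\]
and its logarithmic derivative at $s=1$.
\end{proof}

\section{The Euler factors of $H$}\label{seceuler}

To use \eqref{constants} we need the factors $H_p=F_p/Z_p$. We continue to write $X=p^{-s}$. Let $\CCC_m$ be the set of primes $p\nmid N\ell$ whose Frobenius has order $m$ in $G$.

\begin{Prop}\label{local}
Put $m'=m/\gcd(m,2)$. Put $\nu=m$ if $m>1$, and $\nu=\ell$ if $m=1$. For $p\in\CCC_m$ we have
\[
H_p=\frac{1-X^{\nu-1}}{1-X^\nu}\cdot\frac{(1-X^m)^{(1-\kappa)/m}}{(1-X^{m'})^{1/m'}}.
\]
\end{Prop}

\begin{proof}
Let $A=\rho(\Frob_p)$, and compute in $\FF$. Induction with \eqref{hecke} and the Cayley-Hamilton identity gives
\[
A^{k+1}=a_{p^k}A-(\det A)\,a_{p^{k-1}}\Id\qquad(k\ge1).
\]
If $A$ is nonscalar, then $a_{p^k}$ vanishes exactly when $A^{k+1}$ is scalar. If $A=\beta\,\Id$, then \eqref{hecke} gives $a_{p^k}=(k+1)\beta^k$. In both cases $p^k\notin S$ if and only if $\nu\mid k+1$. Hence
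\[
F_p=\frac1{1-X}-\frac{X^{\nu-1}}{1-X^\nu}=\frac{1-X^{\nu-1}}{(1-X)(1-X^\nu)}.
\]
Next, $\sigma_p^k$ has trivial square exactly when $m'\mid k$. Writing $[P]$ for $1$ or $0$ according as $P$ holds or not, we get $\psi[p^k]=1-[m'\mid k]+(1-\kappa)[m\mid k]$. By \eqref{artin},
\[
Z_p=(1-X)^{-1}(1-X^{m'})^{1/m'}(1-X^m)^{-(1-\kappa)/m}.\qedhere
\]
\end{proof}

At the primes $p\mid N\ell$ we read off $Z_p$ from \eqref{artin}. If $w\ge2$, then \eqref{hecke} gives $a_{p^k}\equiv a_p^k\bmod\lambda$ at these primes, so $F_p=(1-X)^{-i_S(p)}$.

In view of Serre's theorem and Corollary~\ref{cor}, it remains only to find $G$, $Z$ and these last factors in each row of Theorem~\ref{examples}.

\section{The modular curve $X_0(11)$ modulo $5$ and $2$}

The form $f_E$ belongs to the elliptic curve $E:y^2-y=x^3-x^2$ of conductor $11$. It has $a_2=-2$ and $a_5=a_{11}=1$.

\subsection{Divisibility by $5$}
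Since $E$ has a rational point of order $5$, the representation $\rho$ is the sum of the trivial and the cyclotomic character. So $L=\QQ(\mu_5)$, and $G$ is cyclic of order $4$. Its only involution has fixed field $\QQ(\sqrt5)$. Thus $\delta=3/4$, and \eqref{Z} is the first row of the table.

The prime $11$ splits completely in $L$, so $Z_{11}=(1-X)^{-1}=F_{11}$. The prime $5$ is totally ramified, so $\psi[5^k]=3/4$ for all $k$ and $Z_5=(1-X)^{-3/4}$. Proposition~\ref{local} now yields
\begin{equation}\label{H5}
H(s)^4=\frac1{1-5^{-s}}\prod_{p\in\CCC_1}\frac{(1-X^4)^4}{(1-X^5)^4}\prod_{p\in\CCC_2}\frac1{(1-X^2)^2}\prod_{p\in\CCC_4}\frac{(1-X^3)^4}{(1-X^2)^2(1-X^4)^3}.
\end{equation}
Here $\CCC_1$, $\CCC_2$ and $\CCC_4$ consist of the primes $p\ne11$ congruent to $1$, $4$ and $\pm2$ modulo $5$, respectively.

\subsection{Parity}
For $\ell=2$, the field $L=\QQ(E[2])$ is the splitting field of $4x^3-4x^2+1$, which has discriminant $-16\cdot11$. The roots have $2$-adic valuation $-2/3$, so the cubic is irreducible and $3$ divides $|I_2|$. Hence $G\cong\Sym_3$, with quadratic subfield $K=\QQ(\sqrt{-11})$. We have $\psi=\one_{\Alt_3}-\one_e$, so $\delta=1/3$, and \eqref{average} gives $Z=\zeta_K^{1/2}\zeta_L^{-1/6}$.

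As $2$ is inert in $K$, we have $I_2=\Alt_3$ and $\sigma_2$ is a transposition. So $\psi[2^k]$ is $0$ for odd $k$ and $2/3$ for even $k$, whence $Z_2=(1-X^2)^{-1/3}$. The prime $11$ ramifies in $K$ and is tame in $L$, so $I_{11}$ has order $2$. Such a subgroup is its own normalizer, so it contains $\sigma_{11}$, and $Z_{11}=1$. We obtain
\begin{equation}\label{H2}
H(s)^6=\frac{(1-2^{-2s})^2}{(1-11^{-s})^6}\prod_{p\in\CCC_1\cup\,\CCC_2}\frac1{(1-X^2)^6}\prod_{p\in\CCC_3}\frac{(1-X^2)^6}{(1-X^3)^8}.
\end{equation}

\section{The form $\Delta_{16}$ modulo $59$}\label{sec59}

\subsection{The fields}
For this form Haberland \cite{Haberland} proved that $G\cong\Sym_4$; see also Boylan \cite{Boylan}. There are nine involutions, so $\delta=5/8$. Formula \eqref{Z} already expresses $Z$, but smaller fields are preferable for computation. Let $K_2$, $K_3$, $K_4$ and $K_6$ be the fixed fields of $\Alt_4$, a dihedral subgroup $D$ of order $8$, a point stabilizer $\Sym_3$, and a cyclic subgroup $R$ of order $4$. Let $V$ be the normal subgroup of order $4$. By \eqref{perm}, $\pi_C(g)$ is $[G:C]$ times the proportion of the class of $g$ that lies in $C$:
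\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|ccccc}
&$e$&$(12)$&$(12)(34)$&$(123)$&$(1234)$\\ \hline
$\psi$&1&0&0&1&1\\ \hline
$\pi_{\Alt_4}$&2&0&2&2&0\\
$\pi_D$&3&1&3&0&1\\
$\pi_{\Sym_3}$&4&2&0&1&0\\
$\pi_R$&6&0&2&0&2\\
$\pi_V$&6&0&6&0&0\\
$\pi_{\{e\}}$&24&0&0&0&0
\end{tabular}
\end{center}
Comparing columns shows that
\[
8\psi=7+\pi_{\Alt_4}-5\pi_D-\pi_{\Sym_3}+3\pi_R=8+2\pi_{\Alt_4}-4\pi_{\Sym_3}-2\pi_V+\pi_{\{e\}}.
\]
Therefore, by \eqref{dedekind},
\[
Z^8=\frac{\zeta^7\,\zeta_{K_2}\,\zeta_{K_6}^3}{\zeta_{K_3}^5\,\zeta_{K_4}}=\frac{\zeta^8\,\zeta_{K_2}^2\,\zeta_L}{\zeta_{K_4}^4\,\zeta_{L^V}^2}.
\]
The first expression is the one in Theorem~\ref{examples}, and the second is the one evaluated in \cite{CMM}.

\subsection{The prime $59$}
We use the following results of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Edixhoven}, valid for cuspidal eigenforms with $\ell\nmid N$ and $2\le w\le\ell+1$. If $a_\ell\not\equiv0$, inertia at $\ell$ acts through $\rho$ with diagonal characters $\omega^{w-1}$ and $1$, where $\omega$ has order $\ell-1$. If $a_\ell\equiv0$, the characters are $\theta^{w-1}$ and $\theta^{\ell(w-1)}$, where $\theta$ has order $\ell^2-1$.

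The group $I_{59}\subseteq\Sym_4$ is tame, hence cyclic, and its order is that of the ratio of the two characters. In the first case this order would be $58$, which is impossible. So $59\mid a_{59}$, $F_{59}=1$, and $|I_{59}|=60/\gcd(60,15)=4$.

Conjugation by $\sigma_{59}$ raises elements of $I_{59}$ to the power $59$, that is, inverts them. Thus $\sigma_{59}I_{59}$ consists of the four reflections of a dihedral group. It follows that $\psi[59^k]$ is $0$ for odd $k$ and $3/4$ for even $k$, so $Z_{59}=(1-X^2)^{-3/8}$. With Proposition~\ref{local} we conclude that
\begin{equation}\label{H59}
\begin{aligned}
H(s)^8=(1-59^{-2s})^3&\prod_{p\in\CCC_1}\frac{(1-X^{58})^8}{(1-X^{59})^8}\prod_{p\in\CCC_2}\frac1{(1-X^2)^4}\\
&\times\prod_{p\in\CCC_3}\frac{(1-X^2)^8}{(1-X^3)^8}\prod_{p\in\CCC_4}\frac{(1-X^3)^8}{(1-X^2)^4(1-X^4)^6}.
\end{aligned}
\end{equation}
This completes the proof of Theorem~\ref{examples}. Up to a regrouping of factors, \eqref{H5}, \eqref{H2} and \eqref{H59} are the Euler products evaluated in \cite{CMM}.

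\end{document}
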